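\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf Classification of real bounded and real regular\\ algebro-geometric solutions\\ of the Ruijsenaars--Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The article describes all real nondegenerate solutions of the Ruijsenaars--Toda lattice that are bounded in $n$ and $t$. Nothing is assumed about signs, periodicity or behaviour at infinity. Apart from constants, these solutions form exactly two classes, and each class is parametrized by a positive number and a pair of measures. We then solve the reality and regularity problem for the algebro-geometric solutions generated by the generalized invariant manifold of the lattice. For a smooth spectral curve of any genus $N\ge1$, the solution is real and free of poles if and only if the branch points are real and of one sign and each gap contains one point of the divisor. Every such curve carries exactly two tori of real bounded quasi-periodic solutions.
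\end{abstract}

\section{Introduction}

The subject of this article is the relativistic Toda lattice of Ruijsenaars \cite{Ruijsenaars}, taken in the form
\begin{equation}\label{RTL}
\dot u_n=u_n(u_{n-1}-u_{n+1}+v_n-v_{n+1}),\qquad \dot v_n=v_n(u_{n-1}-u_n).
\end{equation}
We ask which of its real solutions exist and remain bounded for all $n\in\mathbb Z$, $t\in\mathbb R$.

Habibullin, Khakimova and Smirnov \cite{HKS} found a generalized invariant manifold (GIM) for \eqref{RTL}, that is, a difference system compatible with the linearized lattice. From its polynomial solutions they derived Dubrovin type equations in both $t$ and $n$ (for discrete Dubrovin equations see also \cite{Nijhoff}). They integrated these equations in genus one and obtained a bounded kink and two elliptic solutions with poles. They also pointed out that they knew of no real bounded quasi-periodic solutions.

Let us recall the other related results. Theta function formulas for the complex algebro-geometric solutions are given in \cite{Zhao,GongGeng}. Selecting the real pole-free solutions from such formulas is a separate problem; see \cite{DN,GN} for other equations. The periodic lattice is studied in \cite{RB}. For positive $u_n,v_n$ the lattice is connected with Laurent orthogonal polynomials and T-fractions \cite{KMZ}, and Coussement, Kuijlaars and Van Assche \cite{CKV} constructed a bijective spectral transform for the finite positive lattice. For the nonrelativistic Toda lattice with positive couplings, Zhang \cite{Zhang} has recently described all global solutions by a pair of half-line spectral measures. Without positivity, Toda flows can blow up; this is analysed for finite chains in \cite{KY,GS}.

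For the infinite lattice \eqref{RTL} positivity is not necessary for boundedness, since the kink of \cite{HKS} has $u_nv_n<0$. On the other hand, every constant state with $uv<0$ is linearly unstable: the mode $(-1)^n$ grows like $\exp(2\sqrt{-uv}\,t)$. So it is not clear in advance which sign patterns and which data are possible.

Our main result, Theorem~\ref{main}, answers this question. Up to the symmetry $(u,v,t)\to(-u,-v,-t)$, a nonconstant bounded solution with $u_nv_n\ne0$ satisfies one of the conditions
\[
\text{(I)}\quad u_n>0,\ \ v_n>0;\qquad\qquad
\text{(II)}\quad u_n>0,\ \ -\min(u_{n-1},u_n)\le v_n<0
\]
for all $n$ and $t$. Each class is in one-to-one correspondence with an explicit set of triples consisting of a positive number and two measures on $[0,\infty)$. The classes are distinguished by the absence or presence of atoms at the origin. The parametrization of class I is a two-sided version of the known relation between positive T-fractions and the strong Stieltjes moment problem \cite{JTW,CKV}. The description of class II and the completeness of the list are, to our knowledge, new.

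Theorem~\ref{real} applies this to the solutions considered in \cite{HKS}. For a smooth spectral curve of any genus it determines all real solutions without poles, and shows that they are bounded and quasi-periodic. In particular, the poles of the period two solution in \cite{HKS} cannot be removed by another choice of constants.

The article is arranged as follows. Section 2 contains definitions and classical facts about measures. In \S3 we express the solutions of the GIM through two Weyl functions. In \S4 we show that boundedness forces these functions to be Cauchy transforms of positive measures. The classification is proved in \S5, and algebro-geometric solutions are treated in \S6. Section 7 gives explicit examples. Two computations are placed in the Appendix.

\section{Preliminaries}

\begin{definition}
A solution of \eqref{RTL} is called \emph{regular} if it is real and defined for all $n\in\mathbb Z$, $t\in\mathbb R$. It is called \emph{bounded} if, moreover, $\sup_{n,t}(|u_n|+|v_n|)<\infty$, and \emph{nondegenerate} if $u_nv_n\neq0$ for all $n$.
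\end{definition}

By \eqref{RTL}, each function $u_n(t)$, $v_n(t)$ either vanishes identically or has no zeros. A bounded solution has bounded derivatives of every order and solves a polynomial differential equation in $\ell^\infty$. Hence it is determined by its values at one instant. The lattice has the symmetries
\begin{align}
u_n(t)&\to-u_n(-t), & v_n(t)&\to-v_n(-t),\label{S1}\\
u_n(t)&\to u_{-n}(-t), & v_n(t)&\to v_{1-n}(-t).\label{S2}
\end{align}
In the variables $X_n=u_n+v_n$, $Y_n=u_{n-1}+v_n$ it is equivalent to
\begin{equation}\label{XY}
\dot u_n=u_n(Y_n-X_{n+1}),\quad \dot Y_n=u_{n-1}Y_{n-1}-u_nY_n,\quad X_n-Y_n=u_n-u_{n-1}.
\end{equation}
These equations imply
\begin{equation}\label{Xt}
\dot X_n=u_{n-1}X_n-u_nX_{n+1}.
\end{equation}

By a \emph{measure} we mean a finite nonnegative measure with compact support in $[0,\infty)$. We write $\mu^\circ$ for the restriction of $\mu$ to $(0,\infty)$ and put
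\[
C_\mu(\lambda)=\int\frac{d\mu(x)}{\lambda-x}.
\]
By the Herglotz theorem, these are exactly the functions that are holomorphic outside a compact subset of $[0,\infty)$, real on the rest of the real axis, vanish at infinity and have $\im C_\mu\le0$ for $\im\lambda>0$. Note that $\lambda C_\mu(\lambda)\to\mu(\{0\})$ as $\lambda\to-0$.

We use the theorem of Stieltjes \cite{Wall} in the following form. A series $\lambda^{-1}+O(\lambda^{-2})$ convergent near infinity equals $C_\mu$ for a probability measure $\mu$ if and only if it has a formal expansion
\begin{equation}\label{Sfr}
[w_1,w_2,\dots]=\cfrac{1}{\lambda-\cfrac{w_1}{1-\cfrac{w_2}{\lambda-\cfrac{w_3}{1-\cdots}}}},\qquad w_k\ge0 .
\end{equation}
If some $w_k$ vanishes, we set all the later coefficients equal to zero. Then the $w_k$ are unique and do not exceed $\max\supp\mu$. The next two lemmas are also classical.

\begin{lemma}\label{recip}
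The relation
\begin{equation}\label{pair}
1/C_\mu=\lambda-s-\lambda C_\sigma
\end{equation}
is a bijection between probability measures $\mu$ and pairs $(s,\sigma)$, where $s\ge0$ and $\sigma$ is a measure with $\sigma(\{0\})=0$. If $s>0$, then $\mu(\{0\})=0$.
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives $\im(1/C_\mu)\ge\im\lambda$ in the upper half-plane. Hence $1/C_\mu=\lambda-b-C_\rho$ for a constant $b$ and a measure $\rho$. As $\lambda\to-0$ the left side tends to $-s$, where $s=(\int x^{-1}d\mu)^{-1}\ge0$. So $d\sigma=x^{-1}d\rho$ is finite, and \eqref{pair} follows. Conversely, the right side of \eqref{pair} preserves the upper half-plane, is negative for $\lambda<0$ and behaves like $\lambda$ at infinity. Its reciprocal is therefore $C_\mu$ with $\mu$ of mass one.
\end{proof}

Call a function \emph{expandable} if it has an asymptotic series in nonnegative integer powers of $\lambda$ as $\lambda\to-0$.

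\begin{lemma}\label{mom}
The function $C_{\mu^\circ}$ is expandable if and only if $\int x^{-k}d\mu^\circ<\infty$ for all $k$. Its series is then $-\sum_{j\ge0}\lambda^j\int x^{-j-1}d\mu^\circ$.
\end{lemma}
\begin{proof}
Use the identity $\frac1{x-\lambda}=\sum_{j<k}\frac{\lambda^j}{x^{j+1}}+\frac{\lambda^k}{x^k(x-\lambda)}$, monotone convergence and induction on $k$.
\end{proof}

\section{Generalized invariant manifold and Weyl functions}

The GIM found in \cite{HKS} and the accompanying evolution equations are
\begin{gather}
\lambda u_nP_nP_{n+1}=R_{n+1}^2-c,\qquad R_{n+1}+R_n=(\lambda-v_n)P_n,\label{GIM}\\
\dot P_n=(u_n-u_{n-1}+v_n-\lambda)P_n+2R_n,\qquad P_n\dot R_n=R_n^2-c-\lambda u_{n-1}P_n^2,\label{GIMt}
\end{gather}
where $c=c(\lambda)$ does not depend on $n$ and $t$. To solve them we define the Weyl functions $F_n$, $G_n$ by
\begin{equation}\label{FG}
\frac1{F_n}=\lambda-v_{n+1}-\lambda u_{n+1}F_{n+1},\qquad
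\frac1{G_n}=\lambda-v_n-\lambda u_{n-1}G_{n-1}.
\end{equation}
For arbitrary $u,v$ these equations have unique solutions among the formal series of order $O(\lambda^{-1})$, namely
\begin{equation}\label{FGexp}
F_n=\lambda^{-1}+X_{n+1}\lambda^{-2}+\cdots,\qquad G_n=\lambda^{-1}+Y_n\lambda^{-2}+\cdots .
\end{equation}
The reflection \eqref{S2} interchanges $F_n$ with $G_{-n}$ and $X_n$ with $Y_{1-n}$.

\begin{lemma}\label{weyl}
Let a solution satisfy $|u_n|,|v_n|\le M$ with $M>0$. For $|\lambda|\ge8M$ equations \eqref{FG} have unique solutions with $|F_n|,|G_n|\le2/|\lambda|$. They are holomorphic for $|\lambda|>8M$, have the expansions \eqref{FGexp}, and satisfy
\begin{equation}\label{Ric}
\begin{aligned}
\dot F_n&=1-(\lambda+u_n-X_{n+1})F_n+\lambda u_nF_n^2,\\
\dot G_n&=-1+(\lambda+u_n-Y_n)G_n-\lambda u_nG_n^2 .
\end{aligned}
\end{equation}
\end{lemma}
The proof is given in the Appendix. Now let $c$ be a monic polynomial of degree $2N+2$, and let $\nu=\sqrt c\sim\lambda^{N+1}$ near infinity.

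\begin{proposition}\label{link}
For a bounded solution, the formulas
\begin{equation}\label{m}
m_n^+:=\frac{R_n+\nu}{P_n}=\frac1{F_{n-1}},\qquad m_n^-:=\frac{R_n-\nu}{P_n}=\lambda u_{n-1}G_{n-1}
\end{equation}
define, for large $\lambda$, a solution of \eqref{GIM}, \eqref{GIMt} with $P_n\sim2\lambda^N$, $R_n\sim\lambda^{N+1}$. Conversely, for arbitrary $u,v$, any Laurent series with these leading terms that solve \eqref{GIM} satisfy \eqref{m}.
\end{proposition}
\begin{proof}
Put $R'=(\lambda-v_n)P_n-R_n$. The two equations
\begin{equation}\label{dRic}
m^\pm_{n+1}(\lambda-v_n-m^\pm_n)=\lambda u_n
\end{equation}
read $(R_{n+1}\pm\nu)(R'\mp\nu)=\lambda u_nP_nP_{n+1}$, so together they are equivalent to \eqref{GIM}. They follow from \eqref{FG} and \eqref{m}. Conversely, \eqref{dRic} shows that the series $1/m^+_{n+1}$ and $1/(\lambda-v_n-m_n^-)$ solve \eqref{FG}, which gives \eqref{m} by uniqueness. Finally, by \eqref{Ric} both functions $m_n^\pm$ satisfy
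\[
\dot m=-\lambda u_{n-1}+(\lambda-u_n+u_{n-1}-v_n)m-m^2 .
\]
The difference and the sum of these two equations give \eqref{GIMt}.
\end{proof}

\section{Derivation of the positivity conditions}

We begin with a Liouville type statement. Its proof combines a dissipation inequality, valid for every sign pattern, with the logarithmic cut-off familiar from elliptic problems in the plane (see, for instance, \cite{BCN}).

\begin{proposition}\label{liouville}
A bounded nondegenerate solution is either a constant with $u(u+v)<0$ or, after applying \eqref{S1} if necessary, satisfies $u_n>0$, $X_n\ge0$, $Y_n\ge0$ for all $n$ and $t$.
\end{proposition}
\begin{proof}
Put $A_n=u_nX_{n+1}$, $B_n=u_nY_n$, and choose $K>0$ with $|A_n|,|B_n|\le K$. By \eqref{XY} and \eqref{Xt},
\[
\dot u_n=B_n-A_n,\qquad \dot Y_n=B_{n-1}-B_n,\qquad \dot X_{n+1}=A_n-A_{n+1}.
\]
Let $x_-=\max(-x,0)$ and $\Phi(x)=x_-^2$. This $C^1$ function is nonincreasing, and
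\begin{equation}\label{Phi}
x\Phi'(x)=2\Phi(x),\qquad \Phi'(x)(y-x)\le\Phi(y)-\Phi(x)-(y_--x_-)^2 .
\end{equation}
Introduce $\alpha_n=(A_n)_-$, $\beta_n=(B_n)_-$ and
\[
\rho_n=\frac{\beta_n^2-\alpha_n^2}{u_n},\qquad J_n=\alpha_{n+1}^2-\beta_n^2 .
\]
Differentiating and using the first relation in \eqref{Phi}, we find
\[
\dot\rho_n=\Phi'(B_n)(B_{n-1}-B_n)+\Phi'(A_n)(A_{n+1}-A_n)+\frac{(B_n-A_n)(\Phi(B_n)-\Phi(A_n))}{u_n^2}.
\]
The last term is at most $-\rho_n^2/(2K)$, because $-2K\le\Phi'\le0$ on $[-K,K]$. The second relation in \eqref{Phi} now gives
\begin{equation}\label{diss}
Z_n:=(\beta_n-\beta_{n-1})^2+(\alpha_{n+1}-\alpha_n)^2+\frac{\rho_n^2}{2K}\le J_n-J_{n-1}-\dot\rho_n .
\end{equation}
Since $J_n=\alpha_{n+1}^2-\alpha_n^2-u_n\rho_n$, we also have $\rho_n^2+J_n^2\le K_1Z_n$ with a constant $K_1$.

For large $L$ and $r=\sqrt{n^2+t^2}$, let $\chi_n(t)$ equal $1$ for $r\le L$, equal $2-\log r/\log L$ for $L\le r\le L^2$, and vanish for $r\ge L^2$. Put
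\[
I=\sum_n\int\chi_n^2Z_n\,dt,\qquad E=\sum_n\int\bigl(\dot\chi_n^2+(\chi_{n+1}-\chi_n)^2\bigr)dt=O(1/\log L).
\]
Multiply \eqref{diss} by $\chi_n^2$, then sum and integrate by parts. As $J_n$ is bounded, the Cauchy--Schwarz inequality yields
\[
I\le\sum_n\int\Bigl(2\chi_n\dot\chi_n\rho_n+2\chi_n(\chi_n-\chi_{n+1})J_n-(\chi_n-\chi_{n+1})^2J_n\Bigr)dt\le K_2(\sqrt{IE}+E),
\]
where $K_2$ does not depend on $L$. Thus $I=O(E)$, and letting $L\to\infty$ we get $Z_n\equiv0$. So at each instant all the numbers $\alpha_n,\beta_n$ have one common value.

Suppose this value is positive at some instant. Then all $A_n$ and $B_n$ equal the same negative number, so $\dot u_n=\dot Y_n=0$ at that instant. By uniqueness the solution is stationary. From $\dot v_n=0$ and $v_n\ne0$ we get $u_n=u$, and then $v_n=v$ with $u(u+v)=B_n<0$.

Otherwise $A_n,B_n\ge0$ everywhere. If $u_{n-1}>0>u_n$, then $X_n\ge0\ge Y_n$, contrary to $X_n-Y_n=u_n-u_{n-1}$. The case $u_{n-1}<0<u_n$ is excluded in the same way. Hence all $u_n$ have one sign, and the claim follows.
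\end{proof}

The number $X_{n+1}$ is only the first coefficient in the expansion \eqref{Sfr} of $F_n$. To reach the others we use two transformations of the lattice. Denote by $\mathcal P$ the set of bounded solutions, possibly degenerate, with $u_n\ge0$ and $Y_n\ge0$. The next lemma is a maximum principle of the Li--Yau kind \cite{LY}.

\begin{lemma}\label{max}
Every solution in $\mathcal P$ satisfies $X_n\ge0$.
\end{lemma}
\begin{proof}
Suppose $\inf X=-\delta<0$, and take a sequence of points $(n,t)$ along which $X_n(t)\to-\delta$. Since the second derivatives are uniformly bounded, $\dot X_n\to0$ along this sequence. But where $X_n<0$,
\[
\dot X_n=u_n(X_n-X_{n+1})+X_n(Y_n-X_n)\le u_n(X_n+\delta)-X_n^2,
\]
and the right side tends to $-\delta^2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{harnack}
If a solution in $\mathcal P$ has $|u_n|,|v_n|\le M$, $M>0$, then $u_nX_{n+1}\le8MX_n$.
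\end{lemma}
\begin{proof}
Take $G_n$ at $\lambda=8M$, so that $5M\le1/G_n\le11M$. Put
\[
e_n=1-u_nG_n,\qquad r_n=\frac{e_n}{G_ne_{n-1}},\qquad \xi_n=\lambda-\frac1{G_n}.
\]
Equation \eqref{FG} gives
\begin{equation}\label{rxi}
r_n=\lambda-\frac{X_n}{e_{n-1}},\qquad \xi_n=Y_n+u_{n-1}G_{n-1}\xi_{n-1}.
\end{equation}
We have $4/5\le e_n\le1$ and, by Lemma~\ref{max}, $4M\le r_n\le8M$. Iterating the second relation in \eqref{rxi}, we see that $\xi_n\ge0$. It is checked in the Appendix that the Darboux transformation (cf.\ the discrete time lattice of \cite{Suris})
\begin{equation}\label{Darboux}
\tilde u_n=u_nG_nr_{n+1},\qquad \tilde Y_n=\xi_ne_n,\qquad \tilde X_n=\frac{r_nX_n-u_nX_{n+1}}{r_ne_{n-1}}
\end{equation}
gives a solution of \eqref{XY}. This solution belongs to $\mathcal P$. By Lemma~\ref{max}, $\tilde X_n\ge0$.
\end{proof}

\begin{proposition}\label{stieltjes}
For a solution in $\mathcal P$, each $F_n$ is the Cauchy transform of a probability measure. The same is true of each $G_n$.
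\end{proposition}
\begin{proof}
By \eqref{Xt} and Lemma~\ref{harnack}, $|\dot X_n|\le9MX_n$. So each $X_n$ is either positive or identically zero. Define
\[
\hat Y_n=X_{n+1},\qquad \hat u_n=\frac{u_{n+1}X_{n+2}}{X_{n+1}},\qquad \hat X_n=\hat Y_n+\hat u_n-\hat u_{n-1},
\]
with $\hat u_n=0$ if $X_{n+1}\equiv0$. Lemma~\ref{harnack} shows that $0\le\hat u_n\le8M$ and that $\hat u_nX_{n+1}=u_{n+1}X_{n+2}$ in all cases. Therefore \eqref{Xt} is the equation for $\hat Y_n$ in \eqref{XY}. If $\hat u_n\not\equiv0$, then $\hat u_n>0$ and
\[
\frac{d}{dt}\log\hat u_n=(Y_{n+1}-X_{n+2})+(u_{n+1}-\hat u_{n+1})-(u_n-\hat u_n)=\hat Y_n-\hat X_{n+1}.
\]
So we have obtained a new solution in $\mathcal P$. We claim that its Weyl functions satisfy
\begin{equation}\label{step}
F_n=\cfrac{1}{\lambda-\cfrac{X_{n+1}}{1-\hat u_n\hat F_n}} .
\end{equation}
Denote the right side by $F_n^*$ and put $h_n=1-\hat u_n\hat F_n$. Equation \eqref{FG} for $\hat F_n$ reads $h_n/\hat F_n=\lambda h_{n+1}-X_{n+2}$. Hence
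\[
\lambda-X_{n+1}-\frac1{F_n^*}=\frac{X_{n+1}\hat u_n\hat F_n}{h_n}=\frac{u_{n+1}X_{n+2}}{\lambda h_{n+1}-X_{n+2}}=u_{n+1}(\lambda F_{n+1}^*-1).
\]
This is \eqref{FG} for $F_n^*$, so \eqref{step} follows by uniqueness.

Repeated use of \eqref{step} expands $F_n$ in a fraction \eqref{Sfr} with nonnegative coefficients, and the theorem of Stieltjes applies. By Lemma~\ref{max} the reflection \eqref{S2} preserves $\mathcal P$, which gives the statement for $G_n$.
\end{proof}

\section{Description of all bounded solutions}

\begin{definition}
A triple $(a,\mu^+,\mu^-)$, where $a>0$ and $\mu^\pm$ are compactly supported probability measures on $[0,\infty)$, is called \emph{admissible} if
\[
\int_{(0,\infty)}x^{-k}\,d\mu^\pm(x)<\infty\qquad\text{for all }k\ge1
\]
and one of the following holds:
\begin{itemize}
\item both measures have infinite support and no atom at $0$ \emph{(type I)};
\item both measures have an atom at $0$ \emph{(type II)}.
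\end{itemize}
\end{definition}

\begin{theorem}\label{main}
After applying \eqref{S1} if necessary, every bounded nondegenerate solution of \eqref{RTL} has $u_n>0$ for all $n$ and belongs to exactly one of the classes
\begin{itemize}
\item[\rm(0)] constants with $u+v<0$;
\item[\rm(I)] $v_n>0$ for all $n,t$;
\item[\rm(II)] $-\min(u_{n-1},u_n)\le v_n<0$ for all $n,t$.
\end{itemize}
The relations $a=u_0$, $C_{\mu^+}=F_0$, $C_{\mu^-}=G_0$, taken at $t=0$, define bijections of classes {\rm I} and {\rm II} onto the sets of admissible triples of types {\rm I} and {\rm II}, respectively.
\end{theorem}

\begin{proof}
\emph{Step 1. The sign of $v_n$.} By Propositions~\ref{liouville} and \ref{stieltjes}, outside class 0 we may assume that $u_n>0$, $X_n,Y_n\ge0$, and that $F_n=C_{\mu_n^+}$, $G_n=C_{\mu_n^-}$ at $t=0$. Let $s_n^\pm$ be the number assigned to $\mu_n^\pm$ by Lemma~\ref{recip}, and put $p_n^\pm=u_n\mu_n^\pm(\{0\})$. These numbers are nonnegative, and $s_n^\pm p_n^\pm=0$. Letting $\lambda\to-0$ in \eqref{FG} we obtain
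\begin{equation}\label{sp}
v_{n+1}=s_n^+-p_{n+1}^+=s_{n+1}^--p_n^- .
\end{equation}
If $v_{n+1}>0$, then $s_n^+,s_{n+1}^->0$ and so $p_n^+=p_{n+1}^-=0$. By \eqref{sp} this gives $v_n,v_{n+2}\ge0$, and by nondegeneracy both are positive. Thus either all $v_n>0$ and all $p_n^\pm=0$, or all $v_n<0$, all $p_n^\pm>0$ and all $s_n^\pm=0$. This proves the first assertion.

In both cases $v_{n+1}=s_n^+-p_n^-$. Hence the triple $(u_n,\mu_n^+,\mu_n^-)$ determines $v_{n+1}$ and, through \eqref{FG}, the next triple. By reflection it also determines $v_n$ and the previous triple. So the map in the theorem is injective.

\emph{Step 2. Admissibility.} By reflection it suffices to consider $\mu_n^+$. In class I every $F_n$ has a finite limit at $-0$. If all $F_n$ have asymptotic expansions to order $k$, then \eqref{FG} gives expansions to order $k+1$, since $v_{n+1}\ne0$. In class II equation \eqref{FG} becomes
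\[
1-u_{n+1}F_{n+1}^\circ=\frac1{\mu_n^+(\{0\})+\lambda F_n^\circ},\qquad F_n^\circ=C_{(\mu_n^+)^\circ},
\]
and the same induction works, starting from $\lambda F_n^\circ\to0$. By Lemma~\ref{mom} all negative moments are finite.

Suppose that in class I the support of $\mu_n^+$ consists of $k$ points. Then $\mu_{n+1}^+$ is supported on the $k-1$ zeros of $F_n$. After $k$ steps we reach a probability measure with empty support, which is impossible.

\emph{Step 3. Construction of the initial data.} Let $(u_0,\mu_0^+,\mu_0^-)$ be admissible, with transforms $F_0,G_0$. Let $(s,\sigma)$ be the pair of $\mu_0^+$ and $p=u_0\mu_0^-(\{0\})$. Define
\[
v_1=s-p,\qquad u_1\mu_1^+=\sigma+p\,\delta_0,
\]
where $u_1$ is the total mass, and let $\mu_1^-$ correspond to the pair $(s,u_0(\mu_0^-)^\circ)$. Then $F_0,F_1$ and $G_0,G_1$ are related by \eqref{FG}.

For type I we have $s>0$, $p=0$. The functions $C_\sigma=(\lambda-s-1/F_0)/\lambda$ and $G_1=1/(\lambda-s-\lambda u_0G_0)$ are expandable and not rational. For type II we have $s=0$, $p>0$. The functions $C_\sigma=1-1/(\lambda F_0)$ and $\lambda G_1=1/(1-u_0C_{(\mu_0^-)^\circ})$ are expandable, and the latter has a positive constant term. In both cases $u_1>0$, $v_1$ has the required sign, and the new triple is admissible of the same type. Iterating this step and its reflection, we obtain $u_n,v_n,F_n,G_n$ satisfying \eqref{FG} for all $n\in\mathbb Z$.

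\emph{Step 4. Boundedness and time evolution.} We use the quotient-difference scheme of Rutishauser \cite{Rut}. The connection of \eqref{RTL} with the continuous and discrete time Toda lattices is known from \cite{Ohta}. Define nonnegative sequences $w^{(n)}=(w^{(n)}_k)_{k\in\mathbb Z}$, each of them bounded, by
\[
w_0^{(n)}=u_n,\qquad F_n=[w_1^{(n)},w_2^{(n)},\dots],\qquad G_n=[w_{-1}^{(n)},w_{-2}^{(n)},\dots].
\]
In particular $w_1^{(n)}=X_{n+1}$ and $w_{-1}^{(n)}=Y_n$. We claim that for all $j,n\in\mathbb Z$
\begin{equation}\label{qd}
w_{2j-1}^{(n+1)}+w_{2j}^{(n+1)}=w_{2j}^{(n)}+w_{2j+1}^{(n)},\qquad
w_{2j}^{(n+1)}w_{2j+1}^{(n+1)}=w_{2j+1}^{(n)}w_{2j+2}^{(n)} .
\end{equation}
The even and odd contractions of $S=[w_1,w_2,\dots]$ are \cite{Wall}
\[
\lambda-w_1-\frac1S=\cfrac{w_1w_2}{\lambda-w_2-w_3-\cfrac{w_3w_4}{\lambda-\cdots}},\qquad
\lambda S-1=\cfrac{w_1}{\lambda-w_1-w_2-\cfrac{w_2w_3}{\lambda-\cdots}} .
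\]
Equations \eqref{FG} can be written as
\[
\lambda-X_{n+1}-\frac1{F_n}=u_{n+1}(\lambda F_{n+1}-1),\qquad \lambda-Y_{n+1}-\frac1{G_{n+1}}=u_n(\lambda G_n-1).
\]
The coefficients of such fractions are unique up to and including the first zero numerator. Beyond it, both sides of \eqref{qd} vanish by our convention. This proves all the relations \eqref{qd} except the first one for $j=0$, which is the identity $Y_{n+1}+u_{n+1}=u_n+X_{n+1}$.

Define operators on $\ell^2(\mathbb Z)$ by $(T_nf)_j=(w_{2j}^{(n)})^{1/2}f_j+(w_{2j+1}^{(n)})^{1/2}f_{j+1}$. Then \eqref{qd} says that $T_{n+1}^*T_{n+1}=T_nT_n^*$. So $\|T_n\|$ does not depend on $n$.

Now let each $w^{(n)}$ evolve in $\ell^\infty$ by the Volterra lattice $\dot w_k=w_k(w_{k-1}-w_{k+1})$, which preserves nonnegativity. The Jacobi matrix $\mathcal J$ with zero diagonal and $\mathcal J_{k,k+1}=\sqrt{w_k}$ has norm $\|T_n\|$. It obeys the Lax equation $\dot{\mathcal J}=[\mathcal J,\mathcal K]$ with $\mathcal K_{k,k+2}=-\mathcal K_{k+2,k}=\frac12\sqrt{w_kw_{k+1}}$, so its norm is conserved (cf.\ \cite{Teschl}). Hence the evolution is global, and $0\le w_k^{(n)}(t)\le\|T_0(0)\|^2$ for all $k,n,t$.

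Denote the sum in \eqref{qd} by $b_j$ and the product by $a_j$. Computed from either side of \eqref{qd}, they form a bounded solution of the Toda lattice $\dot b_j=a_{j-1}-a_j$, $\dot a_j=a_j(b_j-b_{j+1})$. By uniqueness, \eqref{qd} holds for all $t$. The Volterra equations for $k=0,-1$ and \eqref{qd} now show that
\[
u_n=w_0^{(n)}(t),\qquad Y_n=w_{-1}^{(n)}(t),\qquad X_{n+1}=w_1^{(n)}(t)
\]
solve \eqref{XY}. This bounded solution has the data of Step 3, and hence the prescribed triple.
\end{proof}

Although class II is as large as class I in terms of measures, its solutions are rigid.

\begin{corollary}
Let a solution of class {\rm II} be such that $0$ is an isolated point of $\supp\mu^-$. Then no other bounded nondegenerate solution has the same values $u_n(0),v_n(0)$ for all $n\ge0$. In particular, a bounded nondegenerate solution that at one instant equals a constant with $uv<0$ on a half-line is this constant.
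\end{corollary}
\begin{proof}
A second such solution is also of class II, with the same $a$ and $\mu^+$. The functions $g_n=\lambda G_n$ are expandable with positive constant terms, and $u_ng_n=\lambda-v_{n+1}-\lambda/g_{n+1}$. This determines the series of all $g_n$, $n\ge0$, order by order. So the two measures $\mu^-$ have the same atom at $0$ and the same negative moments. The image of the first $(\mu^-)^\circ$ under $x\mapsto1/x$ has compact support and is therefore determined by its moments. Hence the triples coincide.

For a constant of class II we have $\lambda uG^2-(\lambda-v)G+1=0$, so $G$ is meromorphic at $0$ and the first part applies. For a constant of class 0 the claim is immediate from Theorem~\ref{main}. The symmetries cover the remaining cases.
\end{proof}

\section{Real algebro-geometric solutions}

Following \cite{HKS}, we call a regular nondegenerate solution \emph{algebro-geometric of genus $N\ge1$} if \eqref{GIM}, \eqref{GIMt} have a solution polynomial in $\lambda$ with
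\[
P_n=2\prod_{j=1}^N(\lambda-\gamma_j),\qquad R_n=\lambda^{N+1}+\cdots,\qquad c=\prod_{i=1}^{2N+2}(\lambda-\lambda_i).
\]
Here $\gamma_j=\gamma_j(n,t)$. We require the $\lambda_i$ to be distinct. The polynomials are not assumed to be real, and the solution is not assumed to be bounded.

Let $\Gamma$ be the curve $y^2=c(\lambda)$, with the involution $(\lambda,y)^*=(\lambda,-y)$ and the points $\infty_\pm$ where $y\sim\pm\lambda^{N+1}$. Let $\mathcal A$ be the Abel map defined by $\omega=(1,\lambda,\dots,\lambda^{N-1})^Td\lambda/y$. Put $y_j=R_n(\gamma_j)$ and $\mathcal D_n(t)=\sum_j(\gamma_j,y_j)$. Since $P_n$ divides $R_n^2-c$, a branch point can only be a simple root of $P_n$. So $\mathcal D_n$ contains no pair $q+q^*$ and is nonspecial. For the standard facts about $\Gamma$ we refer to \cite{FK}.

The following linearization is known \cite{Zhao,GongGeng,HKS}. We give a proof that allows the roots $\gamma_j$ to collide.

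\begin{lemma}\label{lin}
The number $\kappa=R_n(0)$ is nonzero and independent of $n,t$, and $v_nP_n(0)=-2\kappa$. With $O=(0,\kappa)$, the function $\varphi_n=(R_{n+1}-y)/P_n$ has the divisor $\mathcal D_{n+1}+O-\mathcal D_n-\infty_-$. Modulo periods,
\begin{equation}\label{Abel}
\mathcal A(\mathcal D_n(t))=z_n(t):=z_0+nV+tW,\qquad V=\int_O^{\infty_-}\omega,\quad W=(0,\dots,0,-1)^T .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{GIM}, $R_n(0)^2=c(0)$. If $c(0)=0$, then all $R_n$ and $P_n$ vanish at $0$ and $\lambda^2$ divides $c$, which is excluded. So $R_n(0)$ is nonzero and constant in $t$. If $R_{n+1}(0)=-R_n(0)$, then $P_n(0)\equiv0$, which contradicts the first equation in \eqref{GIMt}. This proves the first assertion.

By \eqref{GIM} the finite zeros of $R_{n+1}-y$ form the divisor $O+\mathcal D_n^*+\mathcal D_{n+1}$. Its pole at $\infty_-$ has order $N+1$, so its pole at $\infty_+$ has order $N$. This gives the divisor of $\varphi_n$, and Abel's theorem gives the dependence on $n$.

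Consider the $t$-derivative of $\sum_j\int^{(\gamma_j,y_j)}\lambda^kd\lambda/y$. A root of $P_n$ of any multiplicity which is not a branch point contributes the residue of $-\lambda^k\dot P_n/(yP_n)$. Since $(R_n-y)/P_n$ is holomorphic there, by \eqref{GIMt} this is the residue of $-2\lambda^k/P_n$. At a branch point we use the coordinate $y$. There $d\lambda/y=2dy/c'$, and \eqref{GIMt} gives $\dot y_j=-c'(\gamma_j)/P_n'(\gamma_j)$, so the contribution is the same. The sum of these residues is $-\delta_{k,N-1}$.
\end{proof}

\begin{proposition}\label{regb}
Every regular algebro-geometric solution is bounded.
\end{proposition}
\begin{proof}
Let $\theta$ be the Riemann theta function, written in our coordinates and shifted so that its zeros are the Abel images of effective divisors of degree $N-1$. By Riemann's theorem, $q\mapsto\theta(z_n-\mathcal A(q))$ has the divisor $\mathcal D_n$. Hence the multivalued function
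\[
\varphi_n(q)\,\frac{\theta(z_n-\mathcal A(q))}{\theta(z_{n+1}-\mathcal A(q))}
\]
has the divisor $O-\infty_-$, and its multipliers depend only on $V$. Up to a factor independent of $q$, it is the same for all $n$ and $t$.

By Proposition~\ref{link}, $\varphi_n=\lambda u_nF_n$ near $\infty_+$ and $\varphi_n=1/G_n$ near $\infty_-$. Also $\mathcal A(q)=\mathcal A(\infty_\pm)\pm W/\lambda+O(\lambda^{-2})$. Comparing the first two terms at $\infty_\pm$ by means of \eqref{FGexp}, we obtain
\begin{equation}\label{tau}
u_n=c_0\frac{\tau_{n+1}^+\tau_n^-}{\tau_n^+\tau_{n+1}^-},\quad
X_{n+1}=c_+-\frac d{dt}\log\frac{\tau_{n+1}^+}{\tau_n^+},\quad
Y_n=c_--\frac d{dt}\log\frac{\tau_{n+1}^-}{\tau_n^-},
\end{equation}
where $\tau_n^\pm(t)=\theta(z_n(t)-\mathcal A(\infty_\pm))$ and $c_0\ne0$, $c_\pm$ are constants. These expressions do not change when a period is added to $z_0$.

We need the following known fact \cite{SW,BV}: if $W\ne0$ is tangent to the Abel image of the curve at some point, then for every $z$ the function $t\mapsto\theta(z+tW)$ is not identically zero. Its order at $t=0$ is upper semicontinuous in $z$, and hence is bounded on the compact Jacobian.

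Suppose that $|u_{n_i}(t_i)|+|Y_{n_i}(t_i)|\to\infty$. Passing to a subsequence, we may assume that $z_{n_i}(t_i)\to z_*$ modulo periods. The solutions shifted by $(n_i,t_i)$ then converge, for complex $t$ away from poles, to a meromorphic solution of \eqref{XY}. It is given by \eqref{tau} with $z_0=z_*$. For this limit, let $k_n^\pm$ be the order of $\tau_n^\pm$ at $t=0$.

For the shifted solutions, the functions $X_{n+1}$ and $Y_n$ are real and regular on the real axis, and their residues are integers. So their poles come in conjugate pairs with equal residues. Integrating over a small circle about $t=0$ and passing to the limit, we see that all $k_{n+1}^\pm-k_n^\pm$ are even.

The order of the limit $u_n$ at $t=0$ is $d_{n+1}-d_n$, where $d_n=k_n^+-k_n^-$, so it is even. The differences $u_n-u_{n-1}=X_n-Y_n$ have at most simple poles. If one $u_n$ had a pole, then all of them would have poles of the same order, and $d_n$ would be unbounded. Thus all $u_n$ are holomorphic at $0$. By the second equation in \eqref{RTL}, so are all $v_n$, and hence all $X_n,Y_n$. By \eqref{tau}, the orders $k_n^\pm=k^\pm$ do not depend on $n$.

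If $k^+>0$ or $k^->0$, there are effective divisors $\mathcal E_n$, $n\in\mathbb Z$, of degree $N-1$ with $\mathcal E_{n+1}+O\sim\mathcal E_n+\infty_-$. A function on $\Gamma$ with at most $N$ poles is a rational function of $\lambda$, so it has equal orders at the distinct points $O$ and $O^*$. Therefore the multiplicity of $O$ in $\mathcal E_n$ minus that of $O^*$ drops by one at each step. This is impossible, since the degree is fixed.

So $k^\pm=0$. Then $u_{n_i}(t_i)$ and $Y_{n_i}(t_i)$ converge by \eqref{tau}, contrary to the assumption.
\end{proof}

When
\begin{equation}\label{order}
0<\lambda_1<\lambda_2<\dots<\lambda_{2N+2},
\end{equation}
we continue $\nu$ to the complement of the bands $[\lambda_{2j-1},\lambda_{2j}]$, so that $\nu(0)=(-1)^{N+1}\sqrt{c(0)}$. We denote by $\mathbb T$ the torus of divisors having one point on the real oval over each gap $[\lambda_{2j},\lambda_{2j+1}]$, $j=1,\dots,N$. Note that \eqref{S1} acts on the spectral data by $\lambda\to-\lambda$.

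\begin{theorem}\label{real}
{\rm(a)} After applying \eqref{S1} if necessary, every regular algebro-geometric solution of genus $N\ge1$ has branch points satisfying \eqref{order}, and $\mathcal D_n(t)\in\mathbb T$ for all $n,t$.

{\rm(b)} Conversely, assume \eqref{order}. For each $\mathcal D\in\mathbb T$ and $\varepsilon=\pm1$ there is exactly one regular algebro-geometric solution with this curve, $\mathcal D_1(0)=\mathcal D$ and $\kappa=\varepsilon\nu(0)$. It is of class {\rm I} for $\varepsilon=1$ and of class {\rm II} for $\varepsilon=-1$.

{\rm(c)} This solution is bounded and quasi-periodic in $n$ and $t$. It is given by
\begin{equation}\label{trace}
v_n=\frac{\varepsilon\sqrt{c(0)}}{\prod_j\gamma_j},\qquad
u_n=\frac14\sum_i\lambda_i-\frac12\Bigl(v_n+\sum_j\gamma_j+\sum_j\frac{y_j}{\gamma_j\prod_{k\ne j}(\gamma_j-\gamma_k)}\Bigr),
\end{equation}
where the divisor moves according to \eqref{Abel} with
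\begin{equation}\label{V}
V_k=\int_{-\infty}^{\lambda_1}\frac{\lambda^{k-1}d\lambda}{\nu(\lambda)}+\varepsilon\int_0^{\lambda_1}\frac{\lambda^{k-1}d\lambda}{\nu(\lambda)},\qquad k=1,\dots,N .
\end{equation}
\end{theorem}

\begin{proof}
(a) The solution is bounded by Proposition~\ref{regb}. It is not constant, for otherwise \eqref{dRic} would give $4c=P_n^2((\lambda-v)^2-4\lambda u)$ and $c$ would have a multiple root. So we may assume that it is of class I or II. For any solution in these classes, \eqref{m}, \eqref{FG} and \eqref{sp} give
\begin{equation}\label{green}
\frac{2\nu}{P_n}=\lambda-v_n-\lambda u_nF_n-\lambda u_{n-1}G_{n-1}=\lambda-|v_n|-\lambda C_\sigma,\qquad \sigma(\{0\})=0 .
\end{equation}
By Lemma~\ref{recip}, $P_n/(2\nu)=C_\mu$ for a probability measure $\mu$, and $C_\mu$ has a finite nonzero limit at $-0$. Thus the rational function $P_n^2/c$ has no zeros or poles outside $(0,\infty)$. Its order at each $\lambda_i$ is odd, so after renumbering \eqref{order} holds. In particular $c$ and $P_n$ are real.

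On consecutive bands the values $\nu(x+i0)$ are purely imaginary with opposite signs. Since $\im C_\mu(x+i0)\le0$, the polynomial $P_n$ has opposite signs on consecutive bands. So it has a root in each of the $N$ closed gaps.

(b) Let $\mathcal D=\sum(\gamma_j,y_j)$ and $P=2\prod(\lambda-\gamma_j)$. Let $R$ be the monic polynomial of degree $N+1$ with $R(\gamma_j)=y_j$ and $R(0)=\varepsilon\nu(0)$. Consider the functions
\[
f^+=1-\frac{R+\nu}{\lambda P},\qquad f^-=\frac{R-\nu}{\lambda P}.
\]
They vanish at infinity and have at most inverse square root singularities at the band edges. Counting signs, we find that $\im(\nu/P)(x+i0)>0$ inside the bands, that $\nu(\gamma_j)/P'(\gamma_j)\le0$, and that $\nu(0)/P(0)<0$. Hence $\im f^\pm(x+i0)<0$ inside the bands. The residues of $f^\pm$ at a point $\gamma_j$ inside a gap and at $0$ are
\[
\frac{\mp y_j-\nu(\gamma_j)}{\gamma_jP'(\gamma_j)}\ge0,\qquad -\frac{(1\pm\varepsilon)\nu(0)}{P(0)}\ge0 .
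\]
By Cauchy's formula, $f^\pm$ are Cauchy transforms of measures with infinite support.

Define $a$ and probability measures $\mu^\pm$ by $aC_{\mu^-}=f^-$ and $1/C_{\mu^+}=\lambda-\lambda f^+$, using Lemma~\ref{recip}. Both $C_{\mu^\pm}$ are holomorphic at $0$ if $\varepsilon=1$, and both have a simple pole there if $\varepsilon=-1$. So the triple is admissible, of type I or II respectively. Take the solution provided by Theorem~\ref{main}, and define $P_n,R_n$ by \eqref{m}. It remains to show that these are polynomials.

At $t=0$ we have $P_1=P$, $R_1=R$, and $P_0=(R^2-c)/(\lambda u_0P)$ is a polynomial too. By \eqref{GIM}, the second equation in \eqref{GIMt} becomes
\begin{equation}\label{Rt}
\dot R_n=\lambda u_{n-1}(P_{n-1}-P_n).
\end{equation}
Since $R_0=(\lambda-v_0)P_0-R_1$, the triple $(P_0,P_1,R_1)$ obeys a closed linear system in $t$ whose coefficients are polynomial in $\lambda$. These functions are therefore entire in $\lambda$ for every $t$. They have poles at infinity, so they are polynomials.

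Now pass from site to site. The second equation in \eqref{GIM} shows that the next $R_n$ is a polynomial, and \eqref{Rt} shows the same for the next $\lambda P_n$. By \eqref{green}, $P_n$ is bounded as $\lambda\to-0$, so it is a polynomial. Uniqueness follows from Proposition~\ref{regb} and Theorem~\ref{main}, because $\mathcal D$ and $\kappa$ determine $P_1,R_1$ at $t=0$, and hence the triple.

(c) The first formula in \eqref{trace} is contained in Lemma~\ref{lin}. The second follows from $u_n=\lim_{\lambda\to\infty}(\lambda-v_n-m_n^+)$ and the partial fraction expansion of $R_n/(\lambda P_n)$. Up to notation, these are the trace formulas of \cite{HKS}. Their right sides are real analytic on $\mathbb T$, since the gaps are disjoint and do not contain $0$.

The differentials $\omega$ are real on the ovals, and the Abel map is an injective immersion on nonspecial divisors. So it maps the compact $N$-dimensional manifold $\mathbb T$ diffeomorphically onto a translate of the identity component of the real Jacobian. By \eqref{Abel} the motion on this torus is linear in $n$ and $t$. Integrating along the real axis from $O$ through $\lambda_1$ to $\infty_-$ gives \eqref{V}.
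\end{proof}

\section{Particular solutions}

\subsection{Soliton-like solutions}

Let $\rho\neq0$ be a measure with compact support in $(0,\infty)$. Put
\[
\tau_n(t)=\int x^ne^{-xt}d\rho(x),\qquad u_n=\frac{\tau_{n+1}}{\tau_n},\qquad v_n=-u_{n-1}.
\]
Then $Y_n=0$ and $\dot u_n=u_n(u_n-u_{n+1})$, so \eqref{XY} holds. This is a bounded solution of class II with $G_n=1/\lambda$, that is, with $\mu^-=\delta_0$. When $\rho$ consists of two atoms it is the kink of \cite{HKS}.

\subsection{Bounded elliptic solutions}

Take $N=1$ and $0<\lambda_1<\lambda_2<\lambda_3<\lambda_4$, and put
\[
k^2=\frac{(\lambda_3-\lambda_2)(\lambda_4-\lambda_1)}{(\lambda_4-\lambda_2)(\lambda_3-\lambda_1)},\qquad
\varkappa=\tfrac12\sqrt{(\lambda_4-\lambda_2)(\lambda_3-\lambda_1)}.
\]
Inverting the elliptic integral \eqref{Abel} over the gap, we find
\[
\gamma_n(t)=\lambda_1+\frac{(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)}{\lambda_3-\lambda_1-(\lambda_3-\lambda_2)\sn^2\bigl(\varkappa(t-t_0-nV),k\bigr)},
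\]
where $t_0$ is real and $V$ is given by \eqref{V} with $\nu=\sqrt c>0$. Since $y=-\dot\gamma_n$, formulas \eqref{trace} become
\[
v_n=\frac{\varepsilon\sqrt{\lambda_1\lambda_2\lambda_3\lambda_4}}{\gamma_n},\qquad
u_n=\frac{\lambda_1+\lambda_2+\lambda_3+\lambda_4}4-\frac12\Bigl(v_n+\gamma_n-\frac{\dot\gamma_n}{\gamma_n}\Bigr).
\]
Up to \eqref{S1}, these are all the regular solutions of genus one. Such a solution is periodic in $n$ exactly when $\varkappa V/K(k)$ is rational, where $K(k)$ is the complete elliptic integral. A common shift of the $\lambda_i$ preserves $k$ and $\varkappa$ and changes $V$ strictly monotonically. So for all but countably many shifts the solution is quasi-periodic and not periodic in $n$.

The period two solution of \cite{HKS} has the branch points $\pm\lambda_1,\pm\lambda_2$. They are not of one sign, so by Theorem~\ref{real} no choice of the divisor makes this solution real and free of poles.

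\section*{Conclusion}

We have described all real bounded nondegenerate solutions of the Ruijsenaars--Toda lattice. For nonconstant solutions, boundedness alone fixes the signs of $u_n$ and $v_n$ and makes the Weyl functions Cauchy transforms of positive measures. On a smooth spectral curve of any genus, the polynomial solutions of the generalized invariant manifold give either no real regular solutions or exactly two tori of them, and these solutions are bounded and quasi-periodic. Bounded solutions with singular spectral curves are covered by Theorem~\ref{main}, but for such curves we have not proved that regularity implies boundedness.

\section*{Appendix}

\emph{Proof of Lemma~\ref{weyl}.} By reflection it is enough to treat $G_n$. If $|G_{n-1}|\le2/|\lambda|$ and $|\lambda|\ge8M$, then $|\lambda-v_n-\lambda u_{n-1}G_{n-1}|\ge5|\lambda|/8$. So \eqref{FG} defines a map of the ball of radius $2/|\lambda|$ in $\ell^\infty$ into its interior, with Lipschitz constant at most $4M/|\lambda|\le1/2$. Its fixed point is holomorphic in $\lambda$ and is a $C^1$ function of $t$ with values in $\ell^\infty$.

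Let $\Delta_n$ be the left side minus the right side of the equation for $G_n$ in \eqref{Ric}. Put $g=\lambda u_{n-1}G_{n-1}=\lambda-v_n-1/G_n$. Then
\begin{align*}
G_n^{-2}\dot G_n=\dot v_n+\dot g
&=v_n(u_{n-1}-u_n)-\lambda u_{n-1}+g(\lambda+u_{n-1}-X_n-g)+\lambda u_{n-1}\Delta_{n-1}\\
&=-\lambda u_n+(\lambda+u_n-Y_n)G_n^{-1}-G_n^{-2}+\lambda u_{n-1}\Delta_{n-1}.
\end{align*}
Thus $\Delta_n=\lambda u_{n-1}G_n^2\Delta_{n-1}$, and $|\Delta_n|\le|\Delta_{n-1}|/2$. Since $\Delta_n$ is bounded in $n$, it vanishes.

\medskip
\emph{Verification of \eqref{Darboux}.} We first show that
\[
\tilde Y_n=Y_n+\frac{\dot G_n}{G_n},\qquad \tilde u_n=u_n-\frac{\dot e_n}{e_n},\qquad \tilde X_n=X_n-\frac{\dot r_n}{r_n}.
\]
The first identity is \eqref{Ric}. It gives $\dot e_n=u_nG_n(X_{n+1}-\xi_ne_n)$. Together with $1+G_n\xi_n=\lambda G_n$ and \eqref{rxi}, this is the second identity. Then \eqref{rxi} and \eqref{Xt} give $-e_{n-1}\dot r_n=\tilde u_{n-1}X_n-u_nX_{n+1}$. Since $r_ne_{n-1}+\tilde u_{n-1}=r_n$, this is the third identity.

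Now the first equation in \eqref{XY} for the new variables follows by differentiating the product $\tilde u_n=u_nG_nr_{n+1}$. The third follows by logarithmic differentiation of $r_nG_n=e_n/e_{n-1}$. Finally, $\dot\xi_n=(\xi_ne_n-Y_n)/G_n$, and so by \eqref{rxi}
\begin{align*}
\frac{d}{dt}\tilde Y_n&=\frac{e_n}{G_n}(\xi_ne_n-Y_n)+\xi_ne_n(u_n-\tilde u_n)=\frac{e_n}{G_n}(\xi_n-Y_n)-\tilde u_n\tilde Y_n\\
&=r_ne_{n-1}u_{n-1}G_{n-1}\xi_{n-1}-\tilde u_n\tilde Y_n=\tilde u_{n-1}\tilde Y_{n-1}-\tilde u_n\tilde Y_n .
\end{align*}

\end{document}
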